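\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\M}{\mathcal M}
\newcommand{\Z}{\mathbb Z}
\newcommand{\La}{\Lambda}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\head}[1]{\bigskip\begin{center}{\bf #1}\end{center}}
\newcommand{\stm}[2]{\medskip\noindent{\bf #1} {\em #2}\medskip}
\newcommand{\prf}[1]{\medskip\noindent{\bf #1}}
\begin{document}
\title{\large CLASSIFICATION OF KNOTS UP TO ARBITRARY LOCAL MOVES\\ AND $S$-EQUIVALENCE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
\begin{quote}
\begin{center}{\sc Abstract}\end{center}
To an arbitrary set of local moves on knots we attach an ideal of
$\Z[t,t^{-1}]$, called its level, and we use it to classify knots up to the
moves and $S$-equivalence. We obtain a necessary and sufficient condition for
the moves to deform every knot into a knot with trivial Alexander polynomial.
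For a finite set of moves the condition is decidable. If the moves do not
preserve the vanishing of the Alexander polynomial at any point of a finite
field other than $0$ and $1$, then the classification is given by finitely many
coefficients of that polynomial. Up to topological concordance, such moves
behave either like the pass-move or like the $\#$-move.
\end{quote}}

\head{1. Introduction}

Knots in this paper are oriented and piecewise linear, and lie in $S^3$.

A {\em tangle} is a union of disjoint oriented arcs properly embedded in a
3-ball $B$. It is {\em trivial} if the arcs can be pushed simultaneously into
$\partial B$. As in \cite{TY}, a {\em local move} is a pair $(T,T')$ of trivial
tangles in $B$ such that each string of $T$ has the same initial and terminal
points as a string of $T'$. To apply it to a knot $K$, we embed $B$ in $S^3$,
preserving orientation, so that $K\cap B=T$, and we replace $T$ by $T'$. The
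letter $\M$ denotes any set of local moves that contains $(T',T)$ whenever it
contains $(T,T')$. Two knots are {\em $\M$-equivalent} if they are related by
finitely many moves in $\M$.

The basic problem about a local move is to classify knots and links up to it.
L.H. Kauffman \cite{Kau} showed that the Arf invariant classifies knots up to
pass-moves, and H. Murakami \cite{Mur} showed that $\#$-moves unknot every knot.
T. Shibuya and A. Yasuhara \cite{SY} classified links up to the self versions of
these two moves. Such results are usually obtained one move at a time, and for
some simple moves the problem is open. Y. Nakanishi's conjecture that 4-moves
unknot every knot \cite[Problem 1.59]{Kir} is the best known case. Recently
N. Askitas \cite{Ask} proved that 4-moves deform every knot into one with
trivial Alexander polynomial. J. Ueki \cite{Uek} determined the knots for which
antiparallel $2p$-moves do this, where $p$ is a prime.

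Here we solve the classification problem for all sets of local moves at once,
modulo $S$-equivalence. We do not solve it up to isotopy. In particular
Nakanishi's conjecture remains open.

Let $\La=\Z[t,t^{-1}]$, with the involution $\bar t=t^{-1}$, and put
$w=(1-t)(1-t^{-1})=2-t-t^{-1}$. The symmetric elements of $\La$ form the ring
$R=\Z[w]$. We normalize the Alexander polynomial so that $\Delta_K\in 1+wR$.
It is then the Conway polynomial with $w=-z^2$. Every element of $1+wR$ is the
Alexander polynomial of a knot \cite{Sei}. Let $P_j$ be the multiplicative group
$1+wR$ modulo $w^j$. It is free abelian of rank $j-1$.

\stm{Theorem 1.1.}{Every knot is $\M$-equivalent to a knot with trivial
Alexander polynomial if and only if both of the following hold.
\begin{enumerate}
\item[{\rm (A)}] There is no element $\tau\neq0,1$ of a finite field for which
the property $\Delta_K(\tau)=0$ is invariant under $\M$-equivalence.
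\item[{\rm (B)}] There is no nonzero homomorphism $\chi:P_j\to\Z/p$, with
$j\ge1$ and $p$ prime, for which $\chi(\Delta_K)$ is invariant under
$\M$-equivalence.
\end{enumerate}
There is an algorithm that decides this for finite $\M$.}

A {\em compressing curve} of $T'$ is a simple closed curve $\delta$ in
$\partial B-\partial T'$ that bounds a disk in $B-T'$. Write $\delta$ as a word
in a standard free basis $x_1,\dots,x_n$ of positive meridians of
$\pi_1(B-T)$. Let $f_i(\delta)\in\La$ be the Fox derivative
$\partial\delta/\partial x_i$ evaluated at $x_1=\dots=x_n=t$. The {\em level} of
$\M$ is the ideal $I\subset\La$ generated by the elements $(1-t)f_i(\delta)$ and
their conjugates, for all $(T,T')\in\M$ and all compressing curves $\delta$ of
$T'$. In Section 2 we also define an ideal $\Gamma$ of $R$ such that
\[\{r+\bar r\mid r\in I\}\subset\Gamma\subset I\cap R.\]
A {\em level matrix} is a Hermitian matrix with entries in $I$ and diagonal
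entries in $\Gamma$. For Hermitian matrices $A,A'$ over $\La$, we write
$A\approx A'$ if
\[P(A\oplus D)P^*-(A'\oplus D')\]
is a level matrix for some invertible matrix $P$ over $\La$ and some diagonal
matrices $D,D'$ with diagonal entries $\pm1$.

Let $A_K$ be the equivariant linking matrix of a surgery presentation of $K$
(see Section 2). We call a knot {\em elementary} if it is a connected sum of
zero or more knots, each obtained from the trivial knot by one move in $\M$.

\stm{Theorem 1.2.}{For any $\M$ and any knots $K,K'$, the following are
equivalent.
\begin{enumerate}
\item[{\rm (i)}] $K$ and $K'$ are related by a finite sequence of moves in $\M$
and $S$-equivalences.
\item[{\rm (ii)}] $K$ is $\M$-equivalent to a knot that is $S$-equivalent to
$K'$.
\item[{\rm (iii)}] $A_K\oplus A_E\approx A_{K'}$ for some elementary knot $E$.
\end{enumerate}}

We write $K\sim K'$ when these conditions hold. Thus $K$ is $\M$-equivalent to
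a knot with trivial Alexander polynomial if and only if $K\sim O$, where $O$ is
the trivial knot. A maximal ideal of $\La$ is {\em exceptional} if it contains
$I$ but not $t-1$. When there are few exceptional ideals, the matrices can be
replaced by their determinants.

\stm{Theorem 1.3.}{{\rm (i)} Suppose that there are finitely many exceptional
ideals and that $\Delta_{K'}$ lies in none of them. Then $K\sim K'$ if and only
if $\Delta_K\Delta_E\equiv\Delta_{K'}$ modulo $\Gamma$ for some elementary knot
$E$.

{\rm (ii)} Condition {\rm (A)} holds if and only if there is no exceptional
ideal. In that case there are an integer $j$ and a subgroup $G$ of $P_j$ such
that $K\sim K'$ if and only if $\Delta_{K'}/\Delta_K\in G$. If $\M$ is finite,
then {\rm (A)} can be decided, and $j$ and $G$ can be computed.}

The pass-move and the $\#$-move satisfy (A), by the theorems of Kauffman and
Murakami. Up to concordance they are the only two patterns for such moves.

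\stm{Corollary 1.4.}{Suppose that $\M$ satisfies {\rm (A)}, and consider the
equivalence relation generated by $\M$ and topological locally flat concordance.
If the moves preserve the Arf invariant, then it classifies knots up to this
relation. Otherwise all knots are equivalent.}

For $C_k$-moves a smooth form of this result is due to K.Y. Ng \cite{Ng}.

An {\em $n$-move} inserts or removes $n$ half twists between two strands. For
even $n$ it is {\em parallel} or {\em antiparallel} according to the
orientations of the strands. Part (i) below contains Askitas's theorem and
shows that the 4-move is an isolated case. The Montesinos--Nakanishi 3-move
conjecture is false for links \cite{DP}. Part (ii) proves it modulo
$S$-equivalence for knots that are not 3-colorable.

\stm{Corollary 1.5.}{{\rm (i)} Let $a,b$ be positive integers. Parallel
$2a$-moves and antiparallel $2b$-moves together deform every knot into a knot
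with trivial Alexander polynomial if and only if $a=1$, $b=1$, or $a=b=2$.

{\rm (ii)} A knot can be deformed by $3$-moves into a knot with trivial
Alexander polynomial if and only if its determinant is not divisible by $3$.}

Congruence obstructions for twist moves go back to R.H. Fox \cite{Fox}; see
also \cite{NaS} and \cite{Prz}. The main work here is the converse, which is to
realize every level matrix by moves. The proofs in \cite{Ask} and \cite{Uek}
alter the bands of a Seifert surface and use the shape of the particular move.
We instead slide surgery curves over compressing curves, in the spirit of
J. Milnor's realization of relators by link-homotopy \cite{Mil}. The pair
$(I,\Gamma)$ and the word ``level'' are modelled on the form ideals of the
theory of unitary groups \cite{BV}.

\head{2. Preliminaries}

We first recall surgery presentations, and then establish the properties of the
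level that are needed in Section 3.

Let $U$ be a trivial knot. Let $\alpha,\beta$ be disjoint null-homologous
oriented curves in $S^3-U$, with chosen lifts to the infinite cyclic cover. Put
\[\langle\alpha,\beta\rangle=\sum_k\lk(\tilde\alpha,t^k\tilde\beta)\,t^k.\]
This pairing is Hermitian and linear in the first variable, and its value at
$t=1$ is $\lk(\alpha,\beta)$. If $\alpha$ is framed, then
$\langle\alpha,\alpha\rangle$ is defined by means of a push-off.

A {\em surgery presentation} of $K$ is a pair $(U,L)$, where
$L=\ell_1\cup\dots\cup\ell_m$ is a framed link in $S^3-U$ with null-homologous
components and surgery on $L$ turns $(S^3,U)$ into $(S^3,K)$. Any set of
crossing changes that unknots $K$ gives one. Its matrix is
$A_K=(\langle\ell_a,\ell_b\rangle)$. The matrix $A_K(1)$ is unimodular,
$\Delta_K=\det A_K/\det A_K(1)$, and $A_K\oplus A_{K'}$ is a matrix of $K\#K'$.
Two matrices are {\em stably congruent} if they become congruent over $\La$
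after adding diagonal blocks with entries $\pm1$. Such a block can be added to
$A_K$ by adding split $\pm1$-framed unknots to $L$.

The following is a combination of known results.

\stm{Lemma 2.1.}{Knots $K$ and $K'$ are $S$-equivalent if and only if $A_K$ and
$A_{K'}$ are stably congruent.}

\prf{Proof.} By \cite[Theorem 3]{GK}, the stable congruence class of $A_K$
depends only on $K$, and $A_K$ presents the Blanchfield form of $K$. Knots with
isometric Blanchfield forms are $S$-equivalent \cite{Tro}. This gives the `if'
part.

For the converse, $S$-equivalence is generated by doubled-delta moves
\cite{NS}. Such a move is a surgery on three null-homologous curves
$c_1,c_2,c_3$ and on $0$-framed Borromean rings $b_1\cup b_2\cup b_3$ in a small
ball, where $b_i$ clasps $c_i$ (see \cite{GR}). We may take $U\cup L$ disjoint
from this ball and from the $c_i$. For suitable lifts we have
$\langle b_i,c_i\rangle=1$, and all other pairings involving $b_i$ vanish. So
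the new matrix is congruent to
$A_K\oplus\left(\begin{smallmatrix}C&1\\1&0\end{smallmatrix}\right)$ with $C$
Hermitian. Since $C$ is the sum of an integer diagonal matrix and a matrix
$X+X^*$, the second summand is congruent to a unimodular integer matrix. Such a
matrix is stably diagonal. $\Box$

\medskip
Let $\delta$ be a framed null-homologous curve in $S^3-(U\cup L)$. To
{\em slide} $\ell_a$ over $\delta$ is to take its band sum with a parallel copy
of $\pm\delta$, as in a handle slide. The curve $\delta$ itself is not added to
$L$. By letting the band wind around $U$, we can add any $\pm t^k\tilde\delta$
to $\tilde\ell_a$. Hence, for any column vector $g\in\La^m$, repeated slides
add $g_a\tilde\delta$ to $\tilde\ell_a$ for each $a$. The matrix $A$ of $L$ is
then replaced by
\begin{equation}
A+gx^*+xg^*+\lambda gg^*,\qquad\text{where }
x_a=\langle\ell_a,\delta\rangle,\quad\lambda=\langle\delta,\delta\rangle.
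\tag{2.1}
\end{equation}

If $T$ is a trivial tangle with $n$ strings, then $B$ is a regular neighborhood
of the union of $T$ and a star whose $i$th edge ends on the $i$th string. We fix
such a star. The loop $x_i$ runs along the $i$th edge, once positively around
the $i$th string, and back. The $x_i$ are the standard basis used in Section 1.
Let $\mu_i$ be the boundary of the disk in $B$ that is dual to the $i$th edge.

The $\mu_i$ are compressing curves of $T$. They normally generate the kernel of
the surjection $\pi_1(\partial B-\partial T)\to\pi_1(B-T)$, and the same holds
for the corresponding curves of $T'$. Hence only these $n$ curves of $T'$ are
needed to compute the contribution of $(T,T')$ to the level.

When $B$ is embedded in $S^3$, we place curves of $\partial B-\partial T$ on
parallel spheres in a collar outside $B$, and frame them by those spheres. For
a compressing curve $\delta$ of $T'$, let $I_\delta\subset I$ be the ideal
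generated by the elements $(1-t)\overline{f_i(\delta)}$.

\stm{Lemma 2.2.}{Let $(T,T')\in\M$, let $U$ be a trivial knot with $U\cap B=T$,
and let $\delta$ be a compressing curve of $T'$. Then $\delta$ is
null-homologous in $S^3-U$, and the following hold.
\begin{enumerate}
\item[{\rm (i)}] If a null-homologous curve $\alpha$ lies outside the sphere
containing $\delta$, then $\langle\alpha,\delta\rangle\in I_\delta$. In
particular $\langle\delta,\delta\rangle\in I_\delta$.
\item[{\rm (ii)}] If $\mu_i$ is placed outside that sphere, then
$\langle\mu_i,\delta\rangle=\pm t^k(1-t)\overline{f_i(\delta)}$ for some $k$.
\end{enumerate}}

\prf{Proof.} The curve $\delta$ does not separate the two ends of any string of
$T'$, so its linking number with $U$ is zero. Put $f_i=f_i(\delta)$. By Fox
calculus, $\sum f_i=0$, and a lift of $\delta$ is homologous in the cover of
$B-T$ to
\[\sum_i f_i\tilde x_i=\sum_{i<n}f_i\tilde\gamma_i,\qquad
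\gamma_i=x_ix_n^{-1}.\]
So $\langle\alpha,\delta\rangle=\sum\bar f_i\langle\alpha,\gamma_i\rangle$.
A sphere separates $\alpha$ from $\gamma_i$, so each
$\langle\alpha,\gamma_i\rangle$ vanishes at $t=1$. This proves (i).

The disk bounded by $\mu_i$ misses $U$ and the loops $x_h$ with $h\neq i$. The
loop $x_i$ crosses it twice, with opposite signs, and goes once around $U$ in
between. This proves (ii). $\Box$

\medskip
We define $\Gamma$ to be the additive group generated by the elements
$r+\bar r$ with $r\in I$, and by all the elements
$\langle\delta,\delta\rangle$ that occur in Lemma 2.2, as $(T,T')$, $U$ and
$\delta$ vary. Then $\Gamma\subset I\cap R\subset wR$. Since $R$ is additively
generated by $1$ and the elements $t^k+t^{-k}$, the group $\Gamma$ is an ideal
of $R$. From $w=(1-t)+(1-t^{-1})$ we obtain
\begin{equation}
w(I\cap R)\subset\Gamma,\qquad r\bar r\in\Gamma\quad(r\in I).\tag{2.2}
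\end{equation}
For the second statement, write $r=(1-t)f$. Then $r\bar r=r\bar f+\bar rf$.

\stm{Lemma 2.3.}{If $H$ is a level matrix, then so is $PHP^*$ for any matrix
$P$ over $\La$ of suitable size. Moreover $\det(A+H)\equiv\det A$ modulo
$\Gamma$ for any Hermitian matrix $A$.}

\prf{Proof.} A diagonal entry of $PHP^*$ is a sum of terms $p\bar pH_{aa}$ and
of terms $r+\bar r$ with $r\in I$. This gives the first statement.

For the second, let $e_{ab}$ denote the matrix units. It suffices to treat
$H=\gamma e_{aa}$ with $\gamma\in\Gamma$, and $H=re_{ab}+\bar re_{ba}$ with
$r\in I$ and $a\ne b$. The determinant changes by $\gamma d$ in the first case
and by $rc+\bar r\bar c-r\bar rd'$ in the second. Here $c$ is a cofactor of $A$,
and $d,d'\in R$ are principal minors. Now use (2.2). $\Box$

\medskip
It follows that $\approx$ is an equivalence relation compatible with $\oplus$,
and that $A_K\approx A_{K'}$ implies $\Delta_K\equiv\Delta_{K'}$ modulo
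$\Gamma$.

Every maximal ideal of $\La$ has a finite residue field, and every radical
ideal is an intersection of maximal ideals. We use these facts below without
comment.

\stm{Lemma 2.4.}{If $\fm$ is an exceptional ideal, then the property
$\Delta_K\in\fm$ is invariant under $\M$-equivalence.}

\prf{Proof.} Let $\tau\ne0,1$ be the image of $t$ in $F=\La/\fm$. Consider
homomorphisms to the affine group of $F$ that send each positive meridian to a
map of the form $v\mapsto\tau v+c$. It is classical that $\Delta_K(\tau)=0$ if
and only if the group of $K$ has such a homomorphism with non-abelian image.

Let $K'$ be obtained from $K$ by $(T,T')\in\M$, and let
$\pi=\pi_1(S^3-(K\cup B))$. The groups of $K$ and $K'$ are the quotients of
$\pi$ by the compressing curves of $T$ and of $T'$ respectively. Suppose that a
homomorphism of $\pi$ as above factors through the group of $K$, and that it
sends $x_i$ to $v\mapsto\tau v+c_i$. Then it sends a compressing curve $\delta$
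of $T'$ to the translation by $\sum f_i(\delta)c_i$. This is zero because
$f_i(\delta)\in\fm$. So the homomorphism factors through the group of $K'$, with
the same image. The converse holds by symmetry. $\Box$

\stm{Lemma 2.5.}{Let $f\in R$ satisfy $f\equiv1$ modulo $(2w,w^2)$. For any
$j$ there is $u\in\La$ with $u(1)=1$ and $u\bar uf\equiv1$ modulo $w^j$.}

\prf{Proof.} If $f\equiv1+2dw$ modulo $w^2$, multiply $f$ by $(1-dw)^2$. If
$f\equiv1+cw^k$ modulo $w^{k+1}$ with $k\ge2$, multiply $f$ by $u\bar u$, where
$u=1-cw^{k-1}(1-t)$. Since $u\bar u=1-cw^k+c^2w^{2k-1}$, the product is $1$
modulo $w^{k+1}$. The lemma follows by induction. $\Box$

\head{3. Proofs of the Theorems and Corollaries}

\stm{Lemma 3.1.}{If $A_K\approx A_{K'}$, then $K$ is $\M$-equivalent to a knot
that is $S$-equivalent to $K'$.}

\prf{Proof.} Let $(U,L)$ be a surgery presentation of $K$ with $m\times m$
matrix $A$. By Lemmas 2.1 and 2.3, and since $L$ may be stabilized first, it
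suffices to show the following. For every level matrix $H$ of size $m$, the knot
$K$ is $\M$-equivalent to a knot that has a presentation with matrix $A+H$.

Fix $(T,T')\in\M$, a compressing curve $\delta$ of $T'$, and a trivial knot $V$
with $V\cap B=T$. Such a knot exists because $T$ is trivial. Let
$\lambda=\langle\delta,\delta\rangle$, computed in $S^3-V$.

\stm{Claim.}{For any $g\in\La^m$ and $x\in I_\delta^m$, two moves in $\M$ deform
$K$ into a knot that has a presentation with matrix
$A+gx^*+xg^*+\lambda gg^*$.}

\prf{Proof.} Choose a ball $N$ that misses $L$ and meets $U$ in an unknotted
arc. Removing a small ball from $(S^3,V)$, away from $B$, also leaves a ball
with an unknotted arc. So we can embed $B$ and its collar in $N$ in such a way
that $U\cap B=T$ and $\langle\delta,\delta\rangle=\lambda$. A lift of $\delta$
bounds in the cover of $N-U$, so $\langle\ell_a,\delta\rangle=0$ for all $a$.

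In each of the slides below, we put the new copy of the curve on a sphere that
is closer to $B$ than all the previous ones, and we keep the band outside that
sphere.

First slide the components of $L$ over copies of the $\mu_i$, all placed outside
the sphere containing $\delta$. Each copy bounds a disk that misses $U\cup L$
and induces its framing. So these slides are framed isotopies of $L$ in $S^3-U$,
and they change neither $K$ nor $A$. By Lemma 2.2(ii), they can change each
$\langle\ell_a,\delta\rangle$ by any element of $I_\delta$. Hence we may assume
that $\langle\ell_a,\delta\rangle=x_a$ for all $a$.

Next slide $L$ over $\delta$ with coefficients $g$, and call the result $L'$. By
(2.1), the matrix of $(U,L')$ is the required one.

Let $U'$ be obtained from $U$ by replacing $T$ by $T'$. In $S^3-U'$ each copy of
$\delta$ bounds a disk that misses the link being slid and induces the framing.
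So $L$ and $L'$ are isotopic framed links in $S^3-U'$. Therefore surgery on $L'$
yields $S^3$, and $(U',L)$ and $(U',L')$ give the same knot $K_1$. The ball $B$
misses both $L$ and $L'$. Hence the move $(T,T')$ takes $K$ to $K_1$, and the
move $(T',T)$ takes $K_1$ to the knot presented by $(U,L')$. $\Box$

\medskip
We have $\lambda\in I_\delta\cap R$ by Lemma 2.2(i). Given $y\in I_\delta^m$,
apply the Claim with $(g,x)=(g,y-\lambda g)$ and then with $(g,0)$. The terms
$\lambda gg^*$ cancel, and the total change is $gy^*+yg^*$. The ideal $I$ is the
sum of the ideals $I_\delta$ and their conjugates. So we can add
$re_{ab}+\bar re_{ba}$ for any $r\in I$ and any $a,b$, including $a=b$.

The Claim with $x=0$ also lets us add $\lambda e_{aa}$. Hence we can add
$-\lambda e_{aa}=\lambda e_{aa}-(\lambda+\bar\lambda)e_{aa}$. Every level matrix
is a sum of matrices of these types. $\Box$

\stm{Lemma 3.2.}{If $K'$ is obtained from $K$ by one move in $\M$, then
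$A_{K'}\approx A_K\oplus A_E$ for a knot $E$ that is obtained from the trivial
knot by the same move.}

\prf{Proof.} Let the move be $(T,T')$. We regard $B$ as a thin neighborhood of
the union of $T$ and its star. A crossing change is supported near an arc with
ends on the knot. By general position, $K$ can therefore be unknotted by crossing
changes away from $B$. This gives a surgery presentation $(U,L)$ of $K$ with
$U\cap B=T$ and $L\cap B=\emptyset$. Let $E$ be obtained from $U$ by replacing
$T$ by $T'$. Surgery on $L$ turns $E$ into $K'$.

Choose a ball $N$ that misses $B$ and meets $U$ in an unknotted arc. Since $U$
is trivial, $L$ is isotopic in $S^3-U$ to a framed link $L_0\subset N$. Surgery
on $L_0$ turns $E$ into $K\#E$. We may assume that the isotopy avoids $B$,
except at finitely many moments when a strand crosses an edge of the star. Each
such crossing is a slide over some $\mu_i$.

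So it is enough to consider links $L_1,L_2$ that differ by one slide over
$\mu_i$, and to show that the knots obtained from $E$ by surgery on them have
$\approx$-equivalent matrices. Unknot $E$ by crossing changes away from $B$, its
collar, $L_1$ and $L_2$. Let $V$ be the resulting trivial knot and let $C$ be
the framed link of crossing circles. Then $V\cap B=T'$, and the two knots have
surgery presentations $(V,C\cup L_1)$ and $(V,C\cup L_2)$. By (2.1), their
matrices differ by $gx^*+xg^*+\lambda gg^*$.

Now apply Lemma 2.2(i) to the move $(T',T)$ and the compressing curve $\mu_i$ of
$T$. It shows that the entries of $x$ lie in $I$. Also $\lambda\in\Gamma$ by
definition. So the difference is a level matrix. $\Box$

\prf{Proof of Theorem 1.2.} It is clear that (ii) implies (i). By Lemmas 2.1
and 3.2, (i) implies (iii). Suppose (iii). The knot $K$ is $\M$-equivalent to
$K\#E$, and Lemma 3.1 applied to $K\#E$ gives (ii). $\Box$

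\stm{Lemma 3.3.}{Suppose that there are finitely many exceptional ideals and
that $\Delta_K$ lies in none of them. Then $A_K\approx(\Delta_K)$, a $1\times1$
matrix.}

\prf{Proof.} Put $\fa=w(I\cap R)$ and $S=\La/\fa\La$. By (2.2) we have
$\fa\subset\Gamma$. For $r\in I$ we have
$r^2=(r+\bar r)r-r\bar r\in(I\cap R)\La$. Hence the maximal ideals of $S$ that
do not contain $w$ are exactly the exceptional ideals. It follows that
$\Delta_K$ is a unit in $S$ and that $S[1/w]$ is a finite ring.

Thus $w^k(1-w^d)=0$ in $S$ for some $k,d\ge1$, and $w^{kd}$ is a symmetric
idempotent. It splits $S$, as a ring with involution, into a product
$S_0\times S_1$. Here $w$ is nilpotent in $S_0$, while $S_1$ is finite and $w$
is invertible in $S_1$. Evaluation at $t=1$ factors through $S_0$.

After stabilization and an integral congruence, we may assume that the matrix
$A=A_K=(a_{ih})$ satisfies
$A(1)=\mathrm{diag}(\varepsilon_1,\dots,\varepsilon_m)$, with
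$\varepsilon_i=\pm1$ and $\varepsilon_m=1$. Suppose that $m\geq2$. Over each of
$S_0$ and $S_1$ we shall find a product $P$ of elementary matrices such that the
$(1,1)$-entry of $PAP^*$ is $\varepsilon_1$.

{\em Over $S_0$.} Adding $1-t$ times the second row to the first, with the
conjugate operation on columns, changes $a_{11}$ by
\[(1-t)a_{21}+(1-t^{-1})a_{12}+wa_{22}.\]
Since $a_{21}\in(1-t)\La$, this is congruent to $w$ modulo $(2w,w^2)$. So we may
assume that $\varepsilon_1a_{11}\equiv1$ modulo $(2w,w^2)$. Lemma 2.5 gives a
unit $u$ of $S_0$ with $u(1)=1$ and $u\bar ua_{11}=\varepsilon_1$. Now apply
$\mathrm{diag}(u,u^{-1},1,\dots,1)$, which is a product of elementary matrices.
The resulting $P$ is the identity at $t=1$.

{\em Over $S_1$.} The element $\theta=(1-t)/w$ satisfies
$\theta+\bar\theta=1$. Modulo its radical, $S_1$ is a product of factors of
three kinds: finite fields with nontrivial involution, finite fields of odd
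characteristic with trivial involution, and pairs of fields interchanged by the
involution. Over each of these, a nonsingular Hermitian form of rank at least
two represents $\varepsilon_1$. So there is a row vector $v$ with
$vAv^*=\varepsilon_1(1+c)$, where $c$ is symmetric and nilpotent.

Multiplying $v$ by $1-\theta c$ replaces $c$ by a multiple of $c^2$. Hence we may
assume that $vAv^*=\varepsilon_1$. The vector $v$ is then unimodular. Since
$S_1$ is finite and $m\ge2$, it is the first row of a product of elementary
matrices.

The two matrices together give a product of elementary matrices over $S$. This
lifts to an invertible matrix $P$ over $\La$ such that $P(1)$ is the identity.
The $(1,1)$-entry of $PAP^*$ differs from $\varepsilon_1$ by an element of
$\fa\La\cap R$, and this ideal equals $\fa$ because $\La=R\oplus Rt$. We
subtract that element, and then clear the first row and column by a congruence.
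We obtain $A\approx(\varepsilon_1)\oplus A_1$, where $\det A_1$ is a unit in $S$
and $A_1(1)=\mathrm{diag}(\varepsilon_2,\dots,\varepsilon_m)$.

By induction, $A\approx(f)$ for some $f\in1+wR$. Lemma 2.3 gives
$f\equiv\Delta_K$ modulo $\Gamma$, so $(f)\approx(\Delta_K)$. $\Box$

\prf{Proof of Theorem 1.3.} (i) The `only if' part follows from Theorem 1.2 and
Lemma 2.3. Suppose that $\Delta_{K\#E}\equiv\Delta_{K'}$ modulo $\Gamma$. Since
$\Gamma\subset I$, the polynomial $\Delta_{K\#E}$ lies in no exceptional ideal.
By Lemma 3.3,
\[A_K\oplus A_E\approx(\Delta_{K\#E})\approx(\Delta_{K'})\approx A_{K'}.\]
Now Theorem 1.2 applies.

(ii) If there is an exceptional ideal, then (A) fails by Lemma 2.4. Suppose that
there is none. Then $t-1$ lies in the radical of $I$. Choose $j$ with
$w^{j-1}\in I$. By (2.2) we have $w^j\in\Gamma$.

Let $G\subset P_j$ be generated by the quotients $\Delta_{K_2}/\Delta_{K_1}$,
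where $K_2$ is obtained from $K_1$ by one move in $\M$. If $K\sim K'$, then
clearly $\Delta_{K'}/\Delta_K\in G$. For the converse, note that the set of
generators is closed under inversion. By Lemmas 3.2 and 2.3, each generator is
congruent modulo $\Gamma$ to the polynomial of an elementary knot. So the same
holds for every element of $G$, and (i) gives the converse.

Now let $\tau\neq0,1$ lie in a finite field. The value of $w$ at $\tau$ is
nonzero, so its $k$th power is $1$ for some $k\ge j$. A knot $K$ with
$\Delta_K=1-w^k$ satisfies both $\Delta_K(\tau)=0$ and $K\sim O$. Thus (A) holds.

Finally let $\M$ be finite. Then $I$ is given by finitely many explicit
generators. Ideal membership in polynomial rings over $\Z$ is decidable
\cite[Chapter 4]{AL}. So we can decide whether $I$ and $1-s(t-1)$ generate the
unit ideal of $\La[s]$, which is the case if and only if (A) holds. If they do,
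we can find $j$.

It remains to compute $G$. Fix $(T,T')\in\M$. For a tangle $X$ in the ball
complementary to $B$ such that $T\cup X$ is a knot, put
\[\varphi(X)=\log(\Delta_{T'\cup X}/\Delta_{T\cup X})\in w\mathbb Q[w]/(w^j).\]
The logarithm embeds $P_j$ in this additive group. The coefficient of $w^i$ in
$\Delta$ is a Vassiliev invariant of order at most $2i$. So $\varphi$ is a
Vassiliev invariant of $X$ of order at most $2j$.

There are finitely many ways in which $X$ can pair the endpoints. For each of
them, and for each chord diagram on the strings with at most $2j$ chords, choose
one singular tangle. Two singular tangles with the same pairing and the same
chord diagram are related by crossing changes. By downward induction on the
number of double points, every value of $\varphi$ is therefore an integer
combination of its values on the resolutions of the chosen tangles. This gives a
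finite, computable set of generators of $G$. $\Box$

\prf{Proof of Theorem 1.1.} Suppose that every knot is $\M$-equivalent to a knot
with trivial Alexander polynomial. For each $\tau\neq0,1$ there is a knot with
$\Delta_K(\tau)=0$, as in the proof above. For each nonzero $\chi$ there is a
knot with $\chi(\Delta_K)\ne0$. Hence (A) and (B) hold.

Conversely, suppose that (A) and (B) hold, and take $j$ and $G$ as in
Theorem 1.3(ii). The group $P_j$ is finitely generated. If $G\neq P_j$, then
some nonzero homomorphism $P_j\to\Z/p$ vanishes on $G$, contrary to (B). So
$G=P_j$, and $K\sim O$ for all $K$.

For finite $\M$, we first decide (A). If it holds, we compute $G$ and test
whether $G=P_j$. $\Box$

\prf{Proof of Corollary 1.4.} Take $j$ as in Theorem 1.3(ii). The Arf invariant
of $K$ is the coefficient of $w$ in $\Delta_K$ modulo 2. Suppose that it is zero.
By Lemma 2.5 there is $u\in\La$ with $u(1)=1$ and $u\bar u\Delta_K\equiv1$
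modulo $w^j$. There is a ribbon knot $J$ with $\Delta_J=u\bar u$ \cite{Ter}.

The knot $K$ is concordant to $K\#J$. By Theorem 1.3(ii), $K\#J$ is
$\M$-equivalent to a knot with trivial Alexander polynomial, and such a knot is
topologically slice \cite[Theorem 11.7B]{FQ}. So $K$ is equivalent to $O$.

If $K$ and $K'$ have the same Arf invariant, then $K$ is concordant to
$(K\#{-K'})\#K'$, and this knot is equivalent to $K'$. Here $-K'$ is the reversed
mirror image of $K'$. Thus there are at most two classes. The Arf invariant is a
concordance invariant, so the two classes coincide exactly when some move changes
it. $\Box$

\prf{Proof of Corollary 1.5.} For a twist move, the compressing curve of $T'$
that separates its strings is $x_1ux_1^{-1}u^{-1}$, up to conjugation and
inversion. Here $u=(x_1x_2)^{\pm a}$ for a parallel $2a$-move, and
$u=(x_1x_2^{-1})^{\pm b}$ for an antiparallel $2b$-move. So the two kinds of
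moves together have level
\begin{equation}
I=w\,(b,\ 1+t^2+\dots+t^{2a-2})\,\La.\tag{3.1}
\end{equation}

(i) If $a=1$ or $b=1$, then the moves include the crossing change. Let $a=b=2$.
Then $I=w(2,w)\La$ contains $w^2$, so we may take $j=3$ in the proof of
Theorem 1.3(ii). The trefoil and the figure-eight knot are unknotted by 4-moves,
and their polynomials $1-w$ and $1+w$ generate $P_3$. Hence $G=P_3$.

Conversely, suppose that $a,b\ge2$ and that $K\sim O$ for all $K$. Then there is
no exceptional ideal. So, for each prime $p$ dividing $b$, the polynomial
$(t^{2a}-1)/(t^2-1)$ has no root other than $1$ in an algebraic closure of
$\Z/p$. It follows that $a$ is a power of $p$. Then $-1$ is a root, so $p=2$.
Thus $a$ and $b$ are powers of 2.

Suppose that $4$ divides $a$. By the Conway skein relation, a parallel $2a$-move
changes the coefficient of $z^2$ by a sum of $a$ consecutive integers. An
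antiparallel $2b$-move changes it by a multiple of $b$. So the Arf invariant is
preserved, which is a contradiction.

Suppose that $a=2$ and that $4$ divides $b$. At $t=\sqrt{-1}$ we have $z^2=-2$.
A parallel 4-move changes the sign of $\Delta_K(\sqrt{-1})$, and an antiparallel
$2b$-move changes this value by a multiple of $2b$. So
$\pm\Delta_K(\sqrt{-1})$ is invariant modulo 8. The value is 3 for the
figure-eight knot, which is again a contradiction. Therefore $a=b=2$.

(ii) A 3-move preserves 3-colorability, and this gives the `only if' part.

For the converse, let $\M$ consist of the parallel and antiparallel 6-moves. Each
of these is a composite of two 3-moves. Since $t^{-2}+1+t^2=(w-1)(w-3)$, formula
(3.1) gives $I=w(3,w^2-w)\La$. The only exceptional ideal is $(3,t+1)$. The
elements $r+\bar r$ with $r\in\La$ form the ideal $(2,w)$ of $R$, so
\[\Gamma\supset w\,(2,w)\,(3,w^2-w).\]

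For a knot $K$ whose determinant is prime to 3, write $\Delta_K=1+wh(w)$ and put
\[\psi(K)=\bigl(h(0)\bmod6,\ \Delta_K|_{t=-1}\bmod3\bigr)\in\Z/6\times(\Z/3)^\times.\]
The map $\psi$ takes connected sums to products in this group. Note that $w=4$
at $t=-1$. If $\psi(K)$ is the identity, then $h(0)\equiv0$ modulo 6 and
$h(1)\equiv0$ modulo 3. In that case $h$ lies in both of the comaximal ideals
$(2,w)$ and $(3,w^2-w)$, and so $\Delta_K\equiv1$ modulo $\Gamma$.

The twist knots $4_1$ and $5_2$ are each unknotted by one 3-move. Their
polynomials are $1+w$ and $1-2w$, so $\psi(4_1)=(1,-1)$ and
$\psi(5_2)=(-2,-1)$. These two elements generate the finite group
$\Z/6\times(\Z/3)^\times$. Hence 3-moves deform $K$ into a connected sum $K_1$ of
$K$ with copies of $4_1$ and $5_2$ such that $\Delta_{K_1}\equiv1$ modulo
$\Gamma$. By Theorem 1.3(i), we have $K_1\sim O$. $\Box$

\end{document}
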